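\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Strong field double ionization: A proof of the knee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that classical soft-Coulomb helium, with its first electron released at the tunnel exit, has a ``knee'' in its double ionization yield when the pulse has enough cycles and the frequency $\omega$ is low. The yield vanishes at small ponderomotive energy $U_p$, peaks at an intensity of order $\omega^2$ with a height bounded below independently of $\omega$, falls to $O(\omega)$, and rises again to one. The proof treats the full two-electron dynamics, with no fitted parameter and no statistical assumption on the recollisions. We also obtain the energy transferred by a fast recollision, and conditions under which the peak decays exactly as $1/U_p$.
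\end{abstract}
\maketitle

The double ionization yield of helium in an intense laser pulse has a shoulder, the ``knee'', far above the level expected for independent electrons~\cite{fitti92,walk94}. The accepted cause is recollision~\cite{cork93,scha93}: the first electron is driven back to the ion and gives energy to the second. Trajectory simulations reproduce the effect~\cite{brab96,fu01,ho05}, and rescattering theory computes it from a returning flux and field-free cross sections~\cite{chen10}. In one-dimensional models the yield even passes through a local maximum~\cite{lapp98,maug10}.

The closest work is that of Mauger, Chandre and Uzer. They located the maximum of nonsequential double ionization (NSDI) by assuming that the electrons share the return energy $3.17U_p$ equally, which gives an intensity $I^{(c)}\propto\omega^2$ to leading order~\cite{maug09}. They later attributed the decrease beyond the maximum to the inefficiency of fast recollisions, and reproduced it with a kicked map whose strength is fitted to simulations~\cite{maug10}. These arguments rest on reduced models and numerics. To our knowledge, neither the existence of the maximum nor its scaling with $\omega$ has been derived from the two-electron equations of motion.

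In this Letter, we derive both. Equal sharing plays no role. The peak follows from chains of recollisions, each transferring little energy, whose probability we bound from below. Its decay is controlled by the rare trajectories that return slowly.

We use the Hamiltonian of Ref.~\cite{maug09}, in atomic units:
\begin{equation}\label{H}
\mathcal H=h_x+h_y+W(r)+(x+y)E(t),
\end{equation}
where $r=x-y$, $h_q=p_q^2/2+V(q)$, and
\[
V(q)=-\frac{2}{\sqrt{1+q^2}},\qquad W(r)=\frac1{\sqrt{1+r^2}}.
\]
The field is $E(t)=E_0e(\omega t)$ with $e(\tau)=f(\tau)\sin\tau$. The envelope $f$ is a 2-$N$-2 trapezoid, ending at $\Theta=2\pi(N+4)$. We set $A=E_0/\omega$, so that $U_p=A^2/4$.

The law $I^{(c)}\propto\omega^2$ presupposes a released outer electron, so we use a two-step ensemble of the type of Refs.~\cite{brab96,fu01}. At a time $t_0=\tau_0/\omega$, the outer electron is launched at rest from $x=-I_p/E(t_0)$, with $I_p>0$ fixed. The phase $\tau_0$ has a fixed bounded density, supported in a compact set $\mathcal T$ on which $e\neq0$. This density is bounded below near two phases $\tau^\dagger,\tau^*$ of the first cycle, specified later. The inner state $(y,p_y)$ is independent of $\tau_0$. It has any fixed distribution supported in $h_y\le\bar h<0$ which gives positive weight to $h_y\ge\underline h$ for some $\underline h>-2$. The yield $P$ is the probability that $h_x>0$ and $h_y>0$ at the end of the pulse.

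\begin{theorem}
There are $E_1,C>0$, depending on $N$ and on the ensemble, such that for all $\omega\le1$:

(i) $P=0$ if $E_0\le E_1$ and
\[
A\le A_-=\frac{2-\sqrt{4+\bar h}}{4N+8};
\]

(ii) $P\le C(U_p^{-2/3}+\omega)$ if $E_0\le E_1$;

(iii) $P\ge1-C/E_0$.

\noindent There are also $A_0$ and $C_0$, depending only on $I_p$ and $\underline h$ and bounded as $\underline h\to0$, such that

(iv) $\liminf_{\omega\to0}P>0$ for every fixed $A\ge A_0$ with $N\ge C_0|\underline h|A^2/\ln A$.
\end{theorem}

These four statements make up the knee. Suppose that $N$ is large enough for (iv) to apply at $A=A_0$, and that $\omega$ is small. The supremum of $P$ over $E_0\le E_1$ is then bounded below independently of $\omega$. By (i) and (ii), it is approached only in a fixed window $A_-\le A\le A_+$. Hence
\begin{equation}\label{law}
A_-^2\,\omega^2\le \big(E_0^{(c)}\big)^2\le A_+^2\,\omega^2,
\end{equation}
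where $E_0^{(c)}$ is the field at the peak. The yield then falls to $O(\omega)$ at $E_0=E_1$, and by (iii) it rises again to one. This covers every inner distribution allowed above if the plateau is long enough. It covers the usual 2-4-2 pulse if the distribution has some weight at weak binding.

The decay of the peak can be made sharp. Let $a(\tau)=\int_0^\tau e$ and $b(\tau)=\int_0^\tau a$.

\begin{theorem}
Let $N$ be arbitrary, and let $U_p$ be fixed and large. The constants $c,C>0$ below do not depend on $U_p$.

(i) There is an absolute constant $h_*<0$ such that, if the inner distribution gives weight to $h_y>h_*$, then $\liminf_{\omega\to0}P\ge c/U_p$.

(ii) If no line is tangent to the graph of $b$ at a phase in $\mathcal T$ and at two later phases, then $\limsup_{\omega\to0}P\le C/U_p$.
\end{theorem}

In the proofs, $c$ and $C$ are positive constants which may change from line to line and never depend on $\omega$.

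We begin with one collision without the field. The estimate is of the kind introduced by Bohr for fast projectiles~\cite{bohr13}.

\begin{lemma}
There is $v_*$ with the following property. Consider a field-free orbit which at $t=0$ has $x=y=y_c$, $h_y\le1$ and $|p_x|\ge v_*$. Then $p_x$ and $h_y$ vary by $O(1/|p_x|)$ along the orbit. Their limits $v_\pm$ and $h_\pm$ as $t\to\pm\infty$ exist and depend continuously on the state at $t=0$. With $v=v_-$, the transfer $\Delta=h_+-h_-=(v_-^2-v_+^2)/2$ satisfies, uniformly,
\begin{equation}\label{kick}
\Delta=2V'(y_c)\frac{\ln|v|}{v|v|}+O(v^{-2}).
\end{equation}
\end{lemma}

\emph{Proof.} By reflection, take $p_x>0$. We have $\dot p_x=-V'(x)-W'(r)$ and $\dot h_y=p_yW'(r)$. As long as $h_y\le2$ and $p_x$ exceeds half its value at $t=0$, we have $|p_y|<3$, so $x$ and $r$ increase at rates of order $p_x$. Since $V$ and $W$ have bounded variation, the time integrals of $|V'(x)|$ and $|W'(r)|$ are $O(1/p_x)$. The two conditions therefore hold for all $t$, the integrals converge locally uniformly, and $\dot r=v+O(1)$.

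The times $|t|\ge1$ contribute $O(v^{-2})$ to $\Delta$, because $|W'|\le r^{-2}$. On $|t|\le1$, write $p_yW'=(p_y/\dot r)\,dW/dt$ and integrate by parts. The boundary terms are $O(v^{-2})$, and
\begin{align*}
\frac{d}{dt}\frac{p_y}{\dot r}&=\frac{\dot p_yp_x-p_y\dot p_x}{\dot r^2}\\
&=\frac{-V'(y_c)+O(|t|)+W'(r)}{v}+O(v^{-2}).
\end{align*}
On this interval $\int W dt=(2\ln v+O(1))/v$, while $\int W|t|dt$ and $\int W|W'|dt$ are $O(1/v)$. This gives Eq.~(\ref{kick}). $\square$

A fast electron of energy $\mathcal E$ thus transfers at most $O(\ln\mathcal E/\mathcal E)$, far less than the equal share $\mathcal E/2$.

\paragraph*{Single ionization--}

We now switch on the field and follow the outer electron between collisions. Let $\tau=\omega t$, $\xi=\omega x/A$, $u=p_x+Aa(\tau)$ and $k=h_y+Ey$. Hamiltonian~(\ref{H}) gives exactly
\begin{equation}\label{uk}
\dot u=-V'(x)-W'(r),\qquad \dot k=\dot Ey+p_yW'(r).
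\end{equation}
When $u$ is constant, $\xi=\ell-b$, where $\ell$ is a line of slope $u/A$, and $p_x=A\xi'$. Returns are the intersections of $\ell$ with the graph of $b$, as in the graphical construction of Ref.~\cite{paul95}. The launch line is the tangent at $\tau_0$, shifted by $-I_p/[A^2e(\tau_0)]$.

On the ramp-up, $b=(2-2\cos\tau-\tau\sin\tau)/4\pi$. On the plateau, $b=-\sin\tau$. Also $b(\Theta-\tau)=-b(\tau)$. The extrema inside the ramp-up lie at the roots $4.49$, $7.73$ and $10.90$ of $\tan\tau=\tau$, where $b=0.543$, $-0.471$ and $1.038$. In particular $|b|<1.04$. We call the first root $\tau^*$, and we need two facts about tangents.

(F1) \emph{No line is tangent at a launch phase and at a later zero of $e$.} By symmetry, it suffices to show that the tangent at $j\pi$ is not tangent at a later point where $e\ne0$. For $j\ge4$, such points have $|a|<|a(j\pi)|$. For $j=0$, the tangent is the axis, and $b$ does not vanish at any of its interior extrema. For $j=1,2,3$, the tangent leaves the graph by strict convexity or concavity. At $(j+1)\pi$ it has height $1/\pi+\pi/4$, $-\pi/2$ or $1/\pi+3\pi/4$, so it is outside the strip $|b|<1.04$ and moving away.

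(F2) \emph{For some $\tau^\dagger\in(\pi,\tau^*)$, the tangent has positive slope, touches the graph at one point of $(3\pi,4\pi)$, and lies strictly above it at all other later times.} Indeed, as $\tau_0$ goes from $\pi$ to $\tau^*$, the tangent moves down at later times. It starts above the graph and ends by cutting it. A rising line which is above the graph at $10.90$ stays above it, so the first contact is on the concave arc just before that point.

The hypothesis of Theorem~2(ii) therefore holds, for example, when $\mathcal T$ is a small neighborhood of $\{\tau^\dagger,\tau^*\}$.

An \emph{itinerary} is a broken line determined by $\tau_0$, the initial inner energy $h_0$, and numbers $\Delta_1,\dots,\Delta_n$. At the $j$th zero $\tau_j$ of $\xi$, the velocity $v_j=A\xi'$ becomes $\mathrm{sgn}(v_j)(v_j^2-2\Delta_j)^{1/2}$, and the inner energy becomes $h_j=h_{j-1}+\Delta_j$. The itinerary is \emph{regular} if every $|v_j|\ge2v_*$ and $h_j<0$ for $j<n$. If $h_n>0$, consider the three lines that leave the graph at $\tau_n$ with the outer velocity and with the velocities $\pm\sqrt{2h_n}$. A regular itinerary is \emph{ionizing} if each of them has nonzero slope, cuts the graph only transversally, and misses its endpoint. This is an open condition.

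For a true orbit, let $t_j$ be the $j$th time at which $x=y$. We define its transfer $\Delta_j$ by applying Lemma~1 to its state at $t_j$. Let $T(h)$ be the period of the unperturbed inner electron. It increases with $h$, because $V'(y)/y$ decreases with $|y|$.

\begin{lemma}
Fix $A$ and let $\omega\to0$. Uniformly on compact sets of regular itineraries, a true orbit follows the itinerary defined by its own transfers. That is, given $\Delta_1,\dots,\Delta_{j-1}$, the time $t_j$ exists, and $\omega t_j$ and the values $v_-,h_-$ at $t_j$ are within $o(1)$ of $\tau_j,v_j,h_{j-1}$. If the itinerary is ionizing, the orbit doubly ionizes. If $h_y$ stays away from $-2$, the point $(y,p_y)$ turns $(\Phi_j+o(1))/\omega$ times around the origin before $t_j$, where
\begin{equation}\label{Phi}
\Phi_j=\sum_{i=0}^{j-1}\frac{\tau_{i+1}-\tau_i}{T(h_i)}.
\end{equation}
\end{lemma}

\emph{Proof.} Fix a small $\epsilon$. While $|\xi|\ge\epsilon$ and $y$ is bounded, the right-hand sides of Eq.~(\ref{uk}) are $O(\omega^2)$ for a time $O(1/\omega)$. So $u$ and $k$ are constant up to $o(1)$. Since $k<0$ and $E=O(\omega)$, this in turn keeps $y$ bounded.

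In a zone $|\xi|<\epsilon$, the field changes $p_x$ and $h_y$ by $O(\epsilon)$, so the first paragraph of the proof of Lemma~1 still applies. Thus $x$ and $r$ are monotone at a rate bounded below, and there is exactly one crossing time $t_j$. The times $|t-t_j|>L$ in the zone contribute $O(1/L)+o(1)$ to $u$ and $k$, and $y$ stays bounded there by the same argument. For $|t-t_j|\le L$, the orbit is within $o(1)$ of the field-free orbit through its state at $t_j$. Letting $\omega\to0$ and then $L\to\infty$ proves the first claim by induction on $j$. Outside these windows each turn takes a time $T(h_i)+O(1/L)+o(1)$, and the windows contain $O(L)$ turns. This gives Eq.~(\ref{Phi}).

If $h_n>0$, the inner electron leaves with velocity $\pm\sqrt{2h_n}+o(1)$. The same estimates now apply to both electrons, whose lines meet only at $\tau_n$. When one of them crosses the nucleus, the other is at a distance of order $1/\omega$. The crossing is then a passage over a fixed well at positive energy, and leaves the line unchanged in the limit. At the end of the pulse both electrons are at distances of order $1/\omega$ with nonzero momenta. $\square$

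\begin{lemma}
Under the conditions of Lemma~2, with $h_y$ away from $-2$, the state $z_j=(\omega t_j,y,p_x,p_y)$ at $t_j$ satisfies $|\partial z_j/\partial\tau_0|\le(C/\omega)^j$.
\end{lemma}

\emph{Proof.} Windows of fixed length around the crossings amplify a variation by a bounded factor, and so does a change of transversal section at their ends. Between windows we use the angle variable $\theta$ of the inner electron as time, with unknowns $q=(k,u,\tau)$ and $x$. We have
\[
\dot\theta=\frac{2\pi}{T(h_y)}+\frac{\partial\theta}{\partial p_y}\,[W'(r)-E]\ge c.
\]
The derivatives of $\dot\theta$ with respect to $k$, $\tau$ and $x$ are $O(1)$, $O(\omega)$ and $O(|x|^{-3})$. Let $\varrho$ be one plus the $\theta$-distance to the nearest window. By the proof of Lemma~2, $|x|\ge c\varrho$ and $\varrho\le C/\omega$.

Divide Eq.~(\ref{uk}), $\dot\tau=\omega$ and $\dot x=u-Aa$ by $\dot\theta$, and linearize. This is legitimate because $e'$ is Lipschitz: the kinks of $f$ lie at zeros of the sine. With $D=d/d\theta$,
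\begin{align}
|D\delta k|+|D\delta u|&\le C(\varrho^{-2}|\delta q|+\varrho^{-3}|\delta x|),\label{v1}\\
|D\delta\tau|&\le C\omega(|\delta k|+\omega|\delta\tau|+\varrho^{-3}|\delta x|),\label{v2}\\
|D\delta x|&\le C_1(|\delta q|+\varrho^{-3}|\delta x|).\label{v3}
\end{align}
Start a flight with a variation of size one. On its first half, let $m$ be one plus the running maximum of $|\delta q|$. Equation~(\ref{v3}) gives $|\delta x|\le C\varrho m$, and then $Dm\le C(\omega+\varrho^{-2})m$. So $m\le C$.

On the second half $D\varrho=-1$. For $\mathcal N=|\delta x|+C_1\varrho|\delta q|$, the two terms $C_1|\delta q|$ cancel, and
\begin{equation}\label{N}
D\mathcal N\le C(\omega+\varrho^{-2})\,\mathcal N.
\end{equation}
Since $\mathcal N\le C/\omega$ at the midpoint, the same bound holds at the end. The first flight starts with $\mathcal N\le C/\omega$ and has $D\varrho=-1$ throughout, so Eq.~(\ref{N}) covers it too. $\square$

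At small $A$, double ionization is excluded by energy, which proves Theorem~1(i). Let $\mathcal H_0=h_x+h_y+W$. Since $|p_x+p_y|\le2\sqrt{\mathcal H_0+4}$, we have $|d\sqrt{\mathcal H_0+4}/dt|\le|E|$. Moreover $\int|E|dt\le A(4N+8)$. For $E_1$ small, $|y|\le|x|/2$ at launch, so $V(x)+W(r)\le0$ and $\mathcal H_0\le\bar h$. Reaching $\mathcal H_0>0$ thus requires $A>A_-$.

\paragraph*{Sequential double ionization (SDI)--}

If $W$ is removed, Eq.~(\ref{uk}) shows that $k$ changes by $O(E_0)$, and the inner electron stays bound for $E_0\le E_1$ with $E_1$ small. The peak is therefore entirely nonsequential.

At large $E_0$, the field alone removes both electrons. The Coulomb force on each is at most $2/\sqrt3$, and the initial momenta are less than $2$ in modulus. Each final momentum thus differs from $Aa(\tau_0)$ by at most $2+2\Theta/(\sqrt3\,\omega)$. Both final energies are positive if
\[
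E_0|a(\tau_0)|>2\Theta/\sqrt3+4\omega .
\]
Since $a'=e\neq0$ on $\mathcal T$, this fails with probability $O(1/E_0)$. This proves Theorem~1(iii).

\paragraph*{Nonsequential double ionization (NSDI)--}

We now prove Theorem~1(iv). Repeated recollisions are familiar from simulations~\cite{ho05,maug10}. Prescribing successive encounters through a rapidly winding phase is a classical way to construct orbits~\cite{moser73,gelf17}. Here we also need their probability to stay positive as $\omega\to0$. We obtain this by counting windings and comparing the count with Lemma~3.

Fix an initial inner state with energy $h_0\in[\underline h,0)$. Choose $y_*>0$ with $V(y_*)<\underline h$, and set
\[
\gamma=V'(y_*)/8,\qquad \bar\Delta=\gamma\ln A/A^2 .
\]
Consider a return with speed in $[cA,2A]$, where $A$ is large. By Eq.~(\ref{kick}), the transfers at $y_c=\pm y_*$ have opposite signs and exceed $2\bar\Delta$ in modulus.

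\emph{A reference itinerary.} Launch at $\tau^*$, and give each return the same transfer in $[\bar\Delta/2,\bar\Delta]$, chosen so that no $h_j$ vanishes. Stop at the first $n$ with $h_n>0$. Then $n\le1+2|h_0|/\bar\Delta$.

The launch line is horizontal, at height $0.543+O(A^{-2})$. It cuts the graph transversally, twice on the ramp-up and twice per plateau cycle. A return at a speed of order $A$ changes the slope by $O(\Delta_j/A^2)$, and $\sum\Delta_j\le3$. Up to $\tau_n$, the slope is therefore $O(A^{-2})$ and the height drifts by $O(n/A^2)=O(1/\ln A)$. For $A\ge A_0$, induction shows that all $n$ speeds lie in $[cA,2A]$. All $n$ returns occur before the ramp-down if $N\ge|\underline h|/\bar\Delta$, so we take $C_0=1/\gamma$.

The slopes of the lines through $(\tau_n,b(\tau_n))$ that are tangent to the graph later are the critical values of $[b(\tau)-b(\tau_n)]/(\tau-\tau_n)$. They form a null set by Sard's lemma. The three outgoing slopes have nonzero derivatives with respect to $\Delta_n$. An arbitrarily small change of $\Delta_n$ thus makes the itinerary ionizing. Call its transfers $\Delta_j^*$.

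\emph{A box of itineraries.} The function $\Phi_{j+1}$ depends only on $\tau_0,\Delta_1,\dots,\Delta_j$, and it decreases strictly with the last of these variables. For $j\ge1$, a larger $\Delta_j$ slows the outer electron, which then returns earlier, and it lengthens $T(h_j)$. For $j=0$, a larger $\tau_0$ lowers the launch line at $\tau_1$, which makes the return earlier.

Choose $\eta_n,\dots,\eta_1,\eta_0$ in this order, each small enough given the previous ones. Then all itineraries in the box
\[
|\tau_0-\tau^*|\le\eta_0,\qquad|\Delta_j-\Delta_j^*|\le\eta_j
\]
are ionizing. In addition, for each $j<n$, the values of $\Phi_{j+1}$ on the two faces $\Delta_j=\Delta_j^*\pm\eta_j$ are separated by a positive gap. For $j=0$ the faces are $\tau_0=\tau^*\pm\eta_0$.

\emph{Counting.} Say that an interval of launch phases has generation $j$ if the true transfers $\Delta_1,\dots,\Delta_j$ stay in the box along it, and $\Delta_j$ takes its two extreme values at the ends. The interval $|\tau_0-\tau^*|\le\eta_0$ has generation $0$.

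Take an interval of generation $j<n$. By Lemmas~1 and~2, its orbits have $h_y>V(y_*)$ up to $t_{j+1}$. The lifted polar angle of $(y,p_y)$ at $t_{j+1}$ is therefore continuous in $\tau_0$. By Lemma~2 and the gap, it changes by at least $c/\omega$ between the ends. So there are at least $c/\omega$ nonoverlapping subintervals on each of which $(y,p_y)$ makes a full turn. Since $|y|>y_*$ when $p_y=0$, the position $y_c$ takes both values $\pm y_*$ on each of them. Hence $\Delta_{j+1}$ sweeps the box, and each subinterval contains an interval of generation $j+1$.

We obtain at least $(c/\omega)^n$ nonoverlapping intervals of generation $n$, and all their orbits doubly ionize. On each, $\Delta_n$ changes by $2\eta_n$. As $\Delta_n$ is a uniformly continuous function of $z_n$, the state $z_n$ changes by at least a constant. By Lemma~3, each interval has length at least $c(\omega/C)^n$. The powers of $\omega$ cancel, so the total length is bounded below. Fatou's lemma, applied to the average over the inner state, completes the proof of (iv).

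The pulse length in (iv) has the optimal order for this route. By Eq.~(\ref{kick}), returns at speeds of order $A$ cannot free the inner electron unless there are at least $c|h_0|A^2/\ln A$ of them.

\paragraph*{Decay of the NSDI peak--}

We next prove Theorem~1(ii), for which we may assume $A\ge1$. The constants here do not depend on $A$. Let
\[
\bar\xi(\tau)=b(\tau_0)+a(\tau_0)(\tau-\tau_0)-b(\tau),
\]
and fix $\lambda>0$ such that $e\ne0$ within distance $\lambda$ of $\mathcal T$. For $\tau\ge\tau_0+\lambda$, the common zeros of $\bar\xi$ and $\bar\xi'$ are double tangents. They correspond to the soft recollisions of Ref.~\cite{kast12}.

At such a zero, $\partial_{\tau_0}\bar\xi=e(\tau_0)(\tau-\tau_0)\neq0$, and $\bar\xi''=-e(\tau)\ne0$ by (F1). So there are finitely many zeros $(\tau_0,\tau)=(\sigma_i,\hat\sigma_i)$. Near each one, Taylor expansion gives
\begin{align*}
|\tau-\hat\sigma_i|&\le C(|\bar\xi'|+|\tau_0-\sigma_i|),\\
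|\bar\xi|&\ge c|\tau_0-\sigma_i|-C(\tau-\hat\sigma_i)^2.
\end{align*}
Let $d=\min\{1,\min_i|\tau_0-\sigma_i|\}$. By compactness,
\begin{equation}\label{soft}
|\bar\xi|+\bar\xi'^2\ge c\,d\qquad(\tau_0+\lambda\le\tau\le\Theta).
\end{equation}
We show that the inner electron stays bound if $d\ge M(A^{-4/3}+\omega)$, with $M$ large. The remaining launch phases have probability $O(A^{-4/3}+\omega)$, which is the claim.

Put $G(t)=\int_{t_0}^t dt'/(1+x^2)$. As long as $h_y\le\bar h/2$, both $y$ and $p_y$ are bounded, and Eq.~(\ref{uk}) gives
\begin{align*}
h_y&\le\bar h+C(G+E_0),\\
|\xi-\bar\xi|+|\xi'-\bar\xi'|&\le C(G/A+A^{-2}).
\end{align*}
Suppose that $G\le c_1\min(1,Ad)$ up to some time, with $c_1$ small. Then $h_y<\bar h/2$, and the left side of the second line is a small multiple of $d$. We estimate $G$ in three parts.

During the first phase interval $\lambda$, the field dominates the Coulomb force, so $|x|\ge I_p/E_0+cE_0(t-t_0)^2$. This contributes $CE_0$. Afterwards, Eq.~(\ref{soft}) leaves two cases. Where $|\bar\xi|\ge cd/2$, we have $|x|\ge cAd/\omega$, which contributes $C\omega/(Ad)^2$. Where $\bar\xi'^2\ge cd/2$, we have $|p_x|\ge cA\sqrt d$. This set has a bounded number of components, since $\bar\xi'$ is monotone between the zeros of $e$. Changing variable to $x$ on each, it contributes $C/(A\sqrt d)$. Altogether,
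\[
G\le CE_0+CA^{-1/3}M^{-1/2}.
\]
Now $E_0\le\min(E_1,Ad/M)$ and $\min(1,Ad)\ge A^{-1/3}$. For $M$ large and $E_1$ small, the assumed bound on $G$ is strictly improved. It therefore holds until the end of the pulse, and Theorem~1 is proved.

\emph{Proof of Theorem~2(ii).} Let $d\ge M/A^2$, with $M$ and $A$ large, and consider any itinerary whose transfers obey Eq.~(\ref{kick}). If $d$ is small, $\tau_0$ is close to one $\sigma_i$, which by hypothesis has a single partner $\hat\sigma_i$. Let $\mathcal I$ be a small fixed neighborhood of $\hat\sigma_i$. If $d$ is not small, let $\mathcal I$ be empty.

As long as the line stays within $O(1/A)$ of the launch tangent, the returns outside $\mathcal I$ are bounded in number and have speeds of order $A$. Each changes the slope by $O(A^{-2})$. So Eq.~(\ref{soft}) holds for $\xi$, with a smaller $c$, up to the first return in $\mathcal I$. That return has speed at least $cA\sqrt d\ge c\sqrt M$. In $\mathcal I$, $\xi''=-e$ has a fixed sign and is of order one, so there is at most one more return, at a comparable speed. These two returns change the slope by $O(1/A)$ at most.

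The itinerary is thus regular throughout the pulse, and the sum of the transfers is less than $|\bar h|/2$. By Lemmas~1 and~2, the inner electron stays bound for small $\omega$. Fatou's lemma gives $\limsup P\le CM/A^2$. $\square$

\emph{Proof of Theorem~2(i).} Take $y_*$ with $V(y_*)<-1$. Fix $v^\circ$ so large that, for speeds in $[v^\circ,2v^\circ]$, the transfers at $y_c=\pm y_*$ have opposite signs and exceed some $\Delta^\circ\in(0,1)$ in modulus. Set $h_*=-\Delta^\circ/4$, and fix an inner state with $h_0>h_*$.

By (F2), there is an interval of launch phases near $\tau^\dagger$ on which the first return speed runs from $v^\circ$ to $2v^\circ$. It has length of order $A^{-2}$, and $\tau_1$ changes along it by an amount of order $1/A$. Any transfer in $[\Delta^\circ/2,\Delta^\circ]$ is then ionizing. Indeed, the outgoing lines are within $O(1/A)$ of the tangent in (F2). They cut its concave arc at most once more, transversally, and then rise above the graph.

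The counting argument yields $c/(A\omega)$ nonoverlapping ionizing intervals, on each of which $z_1$ changes by at least $c$. It remains to show that
\begin{equation}\label{sharp}
|\partial z_1/\partial\tau_0|\le CA/\omega
\end{equation}
for small $\omega$, with $C$ independent of $A$. Each interval then has length at least $c\omega/A$, and their total length is at least $c/A^2$.

Write $C_A$ and $O_A$ for bounds that may depend on $A$. Equation~(\ref{N}) gives $\mathcal N\le C_A/\omega$ along the first flight. At launch $\delta\tau=1$, $\delta u=Ae(\tau_0)$, $|\delta k|\le C_A\omega$ and $|\delta x|\le C/\omega$. Integrating Eqs.~(\ref{v1}) and~(\ref{v2}) gives
\[
|\delta k|+|\delta u-Ae(\tau_0)|\le\frac{C_A}{\omega\varrho^2},\qquad|\delta\tau-1|\le\frac{C_A}{\varrho}.
\]
The equation for $x$ then becomes
\[
D\delta x=\frac{A[e(\tau_0)-e(\tau)]}{\dot\theta}+O_A\!\left(\frac1{\omega\varrho^2}\right).
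\]
The flight lasts less than $4\pi/\omega$. Hence at $\varrho=L$,
\[
|\delta x|+L(|\delta k|+|\delta p_x|+|\delta\tau|)\le\frac{CA}{\omega}+\frac{C_A}{\omega L}+C_AL .
\]
Choose $L$ large, depending on $A$, and then $\omega$ small. The right side is at most $CA/\omega$. The rest of the flight has bounded duration, negligible field, and speed of order $v^\circ$. On it, Eq.~(\ref{N}), written with $p_x$ in place of $u$, has constants independent of $A$. This proves Eq.~(\ref{sharp}), and Fatou's lemma concludes. $\square$

The bell shape of NSDI and the scaling $I^{(c)}\propto\omega^2$ are thus consequences of Hamiltonian~(\ref{H}). These results have a definite scope. They concern the two-step ensemble with a fixed distribution of launch phases, not the microcanonical ensemble simulated in Ref.~\cite{maug09}. The lower bounds are asymptotic in $\omega$, with constants that we have not evaluated, so they give no numerical value at 780~nm. The prefactor in Eq.~(\ref{law}) is bracketed but not determined. Finding it would require the field-free scattering at impact energies of order one, where Eq.~(\ref{kick}) no longer applies.

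\end{document}
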